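\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{A Degree Proof of a Mixed Nordhaus--Gaddum Inequality for Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\lambda_k(G)$ for the $k$th largest adjacency eigenvalue of a graph $G$. Agarwal et al.\ recently showed that every looped graph $G$ of order $n$ satisfies
\[\lambda_1(G)+\lambda_2(\overline G)\le \frac87 n.\]
We give a simpler proof, in which each of the two eigenvalues is compared separately with a truncated sum of the degrees of $\overline G$. Each comparison takes a few lines. The argument also yields the corresponding bound for simple graphs and Terpai's bound on $\lambda_1(G)+\lambda_1(\overline G)$, and it identifies all looped graphs for which equality holds.
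\end{abstract}

\section{Introduction}

A Nordhaus--Gaddum inequality bounds the sum or the product of the values that a parameter takes on a graph and on its complement. The name comes from the work of Nordhaus and Gaddum~\cite{NG} on the chromatic number, and the large literature that followed is surveyed by Aouchiche and Hansen~\cite{AH}.

Let $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ be the adjacency eigenvalues of a graph $G$ of order $n$. Nikiforov~\cite{Nikiforov} conjectured that $\lambda_1(G)+\lambda_1(\overline G)\le\frac43n+O(1)$. After progress by Csikv\'ari~\cite{Csikvari}, Terpai~\cite{Terpai} proved the bound $\frac43n-1$ by analytic methods. The exact maximum was found by Liu~\cite{Liu} for large $n$, and by Cheng and Weng~\cite{CW} for all $n$.

Agarwal, Antley, Aulenbacher, Brooks, Gonzalez, Hawranick, Linz, Lu and Williams~\cite{A+} studied the mixed sums $\lambda_i(G)+\lambda_j(\overline G)$. Their main result has one version for simple graphs and one for looped graphs (defined in Section~\ref{sec:looped}).

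\begin{theorem}[{\cite[Theorem 3]{A+}}]\label{thm:simple}
Every simple graph $G$ of order $n\ge2$ satisfies
\[\lambda_1(G)+\lambda_2(\overline G)\le\frac87n-1.\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{A+}}]\label{thm:looped}
Every looped graph $G$ of order $n\ge2$ satisfies
\[\lambda_1(G)+\lambda_2(\overline G)\le\frac87n.\]
If $n=7m$, then the $m$-blowup of $J_3\vee C_4$ attains this bound.
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems. Put $\lambda=\lambda_1(G)$ and $\mu=\lambda_2(\overline G)$, and let $d_1,\dots,d_n$ be the degrees of $\overline G$. We show that if $\mu>0$, then
\begin{equation}\label{eq:chain}
2\mu^2\;\le\;\sum_{i=1}^n\min(d_i,\mu)\;\le\;(n-\lambda)(\lambda+\mu).
\end{equation}
The left inequality is read off from the eigenvalue equation of $\overline G$. The right one says that a minimum is at most a weighted average, and it remains true with any real number in place of $\mu$. Theorem~\ref{thm:looped} follows by completing a square.

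The only earlier proof that we know is the one in~\cite{A+}. It first constructs two nonnegative vectors $p$ with disjoint supports and $A(\overline G)p\ge\mu p$, using a case analysis of the components of $\overline G$ and the simplicity of their Perron eigenvalues. It then forms a deficit vector from the Perron vector of $G$, and estimates its inner product with each $p$ from above and from below. The degree sum in~\eqref{eq:chain} makes these steps unnecessary. Eigenvectors of $G$ and of $\overline G$ are never compared with each other, no auxiliary vector inequality is needed, and connectivity plays no role. Also, Theorem~\ref{thm:simple} is deduced from Theorem~\ref{thm:looped} directly, with no second pass through the argument.

Several ingredients come from earlier work. The inequality between the two ends of~\eqref{eq:chain}, the final completion of the square and the extremal example are from~\cite{A+}. So is the use of the sum of the positive entries of an eigenvector to bound its largest entry. Splitting a second eigenvector by sign, which is also done in~\cite{A+}, goes back to Fiedler~\cite{Fiedler} and Powers~\cite{Powers}. The right inequality in~\eqref{eq:chain} is a rearranged, looped form of the degree bound of Liu and Weng~\cite{LW} and Duan and Zhou~\cite{DZ}, which Cheng and Weng~\cite{CW} applied to $\lambda_1(G)+\lambda_1(\overline G)$. Our contribution is to pair that bound with the left inequality. Both inequalities are proved in full in Section~\ref{sec:proof}.

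In Section~\ref{sec:equality}, we use~\eqref{eq:chain} to show that the example in Theorem~\ref{thm:looped} is the only one. This addition is not needed for the two theorems.

\begin{proposition}\label{prop:unique}
If a looped graph $G$ of order $n$ has $\lambda_1(G)+\lambda_2(\overline G)=\frac87n$, then $7\mid n$ and $G$ is the $(n/7)$-blowup of $J_3\vee C_4$.
\end{proposition}

\section{Preliminaries on looped graphs}\label{sec:looped}

A \emph{looped graph} $G$ on $\{1,\dots,n\}$ is given by a symmetric $\{0,1\}$-matrix $A(G)$, whose diagonal entries record the loops. Its complement has matrix $A(\overline G)=J-A(G)$, where $J$ is the all-ones matrix. The \emph{degree} of a vertex is its row sum, so a loop counts once. The \emph{$m$-blowup} of $G$ is obtained by replacing each entry of $A(G)$ with a constant $m\times m$ block. We write $J_m$ for the complete graph on $m$ vertices with a loop at every vertex. The complement of the $m$-blowup of the join $J_3\vee C_4$ is then $2J_{2m}\cup 3mK_1$, that is, two disjoint copies of $J_{2m}$ and $3m$ isolated vertices.

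For a simple graph $G$, the complement has its usual meaning, with matrix $J-I-A(G)$. Let $G'$ be the same graph regarded as a looped graph. Then $A(G')=A(G)$ and $A(\overline{G'})=A(\overline G)+I$, so
\begin{equation}\label{eq:shift}
\lambda_1(G)+\lambda_k(\overline G)=\lambda_1(G')+\lambda_k(\overline{G'})-1 .
\end{equation}

Besides the spectral theorem, Section~\ref{sec:proof} uses only the standard facts that the largest eigenvalue of a looped graph lies in $[0,n]$ and has a nonnegative eigenvector.

\section{Bounding \texorpdfstring{$\lambda_1(G)+\lambda_2(\overline G)$}{the mixed sum}}\label{sec:proof}

From now on, $G$ is a looped graph of order $n$ and $\lambda=\lambda_1(G)$. We write $d_i$ for the degree of $i$ in $\overline G$, and $j\sim i$ for adjacency in $\overline G$. There is one lemma for each side of~\eqref{eq:chain}.

\begin{lemma}\label{lem:upper}
For every real number $\mu$,
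\[\sum_{i=1}^n\min(d_i,\mu)\le(n-\lambda)(\lambda+\mu).\]
\end{lemma}

\begin{proof}
Let $x\ge0$ be an eigenvector of $G$ for $\lambda$ with $\sum_i x_i=1$. Then
\begin{equation}\label{eq:perron}
\lambda x_i=1-\sum_{j\sim i}x_j\in[0,1],
\end{equation}
and summing over $i$ gives $\sum_j d_jx_j=n-\lambda$. A minimum is at most a weighted average, so
\[\sum_i\min(d_i,\mu)\le\sum_i\bigl(\lambda x_i\,d_i+(1-\lambda x_i)\,\mu\bigr)=\lambda(n-\lambda)+(n-\lambda)\mu.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mu>0$, and let $y$ be an eigenvector of $\overline G$ whose eigenvalue is at least $\mu$. If $S=\{i:y_i>0\}$ is nonempty, then
\[\sum_{i\in S}\min(d_i,\mu)\ge\mu^2.\]
\end{lemma}

\begin{proof}
Multiply $y$ by a positive constant so that its largest entry is $y_v=1$. For $i\in S$, we have $\mu y_i\le\mu$ and $\mu y_i\le\sum_{j\sim i}y_j\le d_i$. At the vertex $v$, we have $\mu\le\sum_{j\sim v}y_j\le\sum_{j\in S}y_j$. Hence
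\[\sum_{i\in S}\min(d_i,\mu)\ge\mu\sum_{i\in S}y_i\ge\mu^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:looped}]
Let $\mu=\lambda_2(\overline G)$. Since $\lambda\le n$, we may assume that $\mu>0$. Take orthogonal eigenvectors $u$ and $y$ of $\overline G$ for $\lambda_1(\overline G)$ and $\mu$, such that $u\ge0$ and $y$ has a positive entry. Put $z=-y$ if $y$ has a negative entry, and $z=u$ otherwise. Orthogonal nonnegative vectors have disjoint supports, so in either case the nonempty sets $S=\{i:y_i>0\}$ and $T=\{i:z_i>0\}$ are disjoint.

Lemma~\ref{lem:lower}, applied to $y$ and to $z$, gives the left inequality in~\eqref{eq:chain}. Lemma~\ref{lem:upper} gives the right one. Therefore
\begin{equation}\label{eq:square}
n(\lambda+\mu)\ge\lambda(\lambda+\mu)+2\mu^2=\frac78(\lambda+\mu)^2+\frac18(\lambda-3\mu)^2,
\end{equation}
and so $\lambda+\mu\le\frac87n$.

For sharpness, let $\overline G=2J_{2m}\cup3mK_1$, so that $n=7m$ and $\mu=2m$. The vector equal to $3$ on the two copies of $J_{2m}$ and to $4$ elsewhere is an eigenvector of $G$ with eigenvalue $6m$. Thus $\lambda+\mu\ge8m=\frac87n$.
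\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Apply Theorem~\ref{thm:looped} to $G'$ and use~\eqref{eq:shift}.
\end{proof}

\begin{remark}
Terpai's theorem follows in the same way. If $\mu=\lambda_1(\overline G)>0$, then one application of each lemma gives $\mu^2\le(n-\lambda)(\lambda+\mu)$, that is,
\[n(\lambda+\mu)\ge\frac34(\lambda+\mu)^2+\frac14(\lambda-\mu)^2.\]
Hence $\lambda+\mu\le\frac43n$ for looped graphs, and~\eqref{eq:shift} turns this into the bound $\frac43n-1$ for simple graphs.
\end{remark}

\begin{remark}
It is conjectured in~\cite{A+} that $\lambda_1(G)+\lambda_k(\overline G)\le\frac{4k}{4k-1}n$ for all $k$, and we do not settle this for any $k\ge3$. By Lemma~\ref{lem:upper}, the conjectured bound holds whenever $\mu=\lambda_k(\overline G)$ satisfies $\sum_i\min(d_i,\mu)\ge k\mu^2$. This condition can fail for $k=4$: if $\overline G$ is the icosahedron with a loop at every vertex, an example due to Linz~\cite{Linz}, then $n=12$ and $\mu=1+\sqrt5>n/4$. We do not know whether it always holds for $k=3$, where it would strengthen Tang's bound $\lambda_3\le n/3$~\cite{Tang}.
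\end{remark}

\section{Uniqueness of the extremal graph}\label{sec:equality}

We now examine when the estimates of Section~\ref{sec:proof} are tight, keeping the notation used there.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Suppose that $\lambda+\mu=\frac87n$. Then $\mu>0$, and~\eqref{eq:square} forces $\lambda=3\mu$ and equality throughout~\eqref{eq:chain}. In particular, $\mu=\frac27n$, and every vertex outside $S\cup T$ is isolated in $\overline G$. Scale $y$ and $z$ so that each has largest entry $1$. Equality in Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:tight}
\sum_{j\in S}y_j=\mu\qquad\text{and}\qquad \mu y_i=\min(d_i,\mu)\quad\text{for all } i\in S,
\end{equation}
and the same holds for $z$ and $T$.

We claim that no $i\in S$ has a neighbor in $T$ in $\overline G$. If $z$ is a multiple of $u$, this follows from $\sum_{j\sim i}u_j=\lambda_1(\overline G)u_i=0$. Otherwise $y$ is negative on $T$, and such a neighbor would give
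\[\mu y_i=\sum_{j\sim i}y_j<\min\Bigl(d_i,\sum_{j\in S}y_j\Bigr)=\min(d_i,\mu),\]
contrary to~\eqref{eq:tight}.

Thus $\overline G$ is disconnected and $G$ is connected. By the Perron--Frobenius theorem, the vector $x$ in Lemma~\ref{lem:upper} is positive. Each $i\in S$ has $d_i>0$ by~\eqref{eq:tight}, so $0<\lambda x_i<1$ by~\eqref{eq:perron}. Equality in Lemma~\ref{lem:upper} then forces $d_i=\mu$. Now~\eqref{eq:tight} shows that $y=1$ on $S$ and $|S|=\mu$. Every vertex of $S$ therefore has $|S|$ neighbors in $\overline G$, all lying in $S$, so $S$ induces a component $J_\mu$. The same argument applies to $T$. Since $\mu=\frac27n$ is an integer, we have $n=7m$ for some integer $m$, and $\overline G=2J_{2m}\cup3mK_1$.
\end{proof}

\end{document}
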